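# A short proof of the Simon–Wheeler estimates and uniqueness theorem for the biharmonic heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simon and Wheeler proved local estimates and uniqueness for smooth solutions of $\partial_tu=-\Delta^2u$ with $|\Delta u|^2\le k_0/t$, together with a higher-order version of the estimates. Their proof combines a blow-up argument with a hierarchy of weighted energy inequalities. We derive all three theorems from one inequality, proved by differentiating one integral. The proof gives explicit dependence of the constants on the data and needs weaker hypotheses.

## 1. Introduction

A *solution* on $\Omega\times[0,T]$, where $\Omega\subset\mathbb R^n$ is open and $0<T<\infty$, is a real function that is smooth on $\Omega\times[0,T]$ and satisfies
$$\partial_tu+\Delta^2u=0 .$$
Spatial derivatives of solutions are again solutions. We write $u_0=u(\cdot,0)$, $\partial^\alpha$ for a spatial partial derivative, and $\nabla^ju$ for the tensor of spatial derivatives of order $j$, with its Euclidean norm. Balls are open, and $B_r=B_r(0)$. For $x\in B_1$ we put
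$$d=d(x)=1-|x|\in(0,1].$$

The following are the main results of Simon and Wheeler [7, Theorems 1.1–1.3].

**Theorem 1.** *Let $u$ be a solution on $\mathbb R^n\times[0,T]$.*

**(a)** *Suppose that*
$$|\Delta u|^2\le \frac{k_0}{t}\ \text{ on }\mathbb R^n\times(0,T],\qquad \sum_{i=0}^{2n+2}|\nabla^iu_0|^2\le k_1\ \text{ on }B_1 .$$
*Then there is $N=N(n,k_0,k_1)>0$ such that $|\Delta u|^2(x,t)\le Nd^{-4}$ for all $(x,t)\in B_1\times[0,T]$ with $Nt\le d^4$.*

**(b)** *Let $s\ge2$ be an integer, and suppose that*
$$\sum_{j=1}^s|\nabla^ju|^{s/j}\le \frac{k_0}{t^{s/4}}\ \text{ on }\mathbb R^n\times(0,T],\qquad \sum_{i=0}^{2n+s+1}|\nabla^iu_0|^2\le k_1\ \text{ on }B_1 .$$
*Then there is $N=N(n,k_0,k_1,s)>0$ such that $\sum_{j=1}^s|\nabla^ju|^{s/j}(x,t)\le Nd^{-s}$ for all $(x,t)\in B_1\times[0,T]$ with $Nt\le d^4$.*

**(c)** *If $v$ is another solution on $\mathbb R^n\times[0,T]$, with $v_0=u_0$ and $|\Delta u|^2+|\Delta v|^2\le k_0/t$ on $\mathbb R^n\times(0,T]$, then $u\equiv v$.*

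The statements in [7] also list the condition $t\le1/N$, which follows from $Nt\le d^4$. They also allow $|x|=1$, where the bounds are vacuous.

### Previous proofs

The proof of (a) and (b) in [7] is by contradiction. It selects a first bad point and rescales there, distinguishing two cases. It then uses weighted energy estimates for high powers of the Laplacian, specially proved interpolation inequalities, elliptic $L^2$ estimates and the Sobolev–Morrey embedding. Part (c) is deduced from (a) by a further energy argument. I know of no other proof of (a) or (b) in the literature.

More is known about uniqueness. He [4, Theorem 1.3] proved, by weighted energy estimates, a uniqueness theorem for a much larger growth class on complete manifolds with a suitable lower Ricci bound. Applied to $\Delta(u-v)$, it gives (c). Ożański [6, Theorem 2.4], adapting a duality argument from [3], proved uniqueness in $L^{q'}_tL^q_x$ for all $q,q'\in[1,\infty]$ when $n=1$. This gives (c) in that dimension. Abe [1, Proposition B.1] used duality for the second-order heat equation under a bound $Ct^{-\gamma}$ with $\gamma<1$. These uniqueness theorems contain no local estimate.

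### What is new

We give one short, direct proof of all of Theorem 1. It yields the following stronger form of (a) and (b).

**Theorem 2.** *Let $u$ be a solution on $B_1\times[0,T]$. Let $x\in B_1$ and $0\le t\le\min\{T,d^4\}$.*

**(i)** *If $|\Delta u(y,\tau)|\le A\tau^{-1/2}$ on $B_1\times(0,T]$ and $|\Delta u_0|\le M$ on $B_1$, then*
$$|\Delta u(x,t)|\le C(n)\,(M+Ad^{-2}).$$

**(ii)** *Let $j\ge1$. If $|\nabla u(y,\tau)|\le A\tau^{-1/4}$ on $B_1\times(0,T]$ and $|\nabla^ju_0|\le M$ on $B_1$, then*
$$|\nabla^ju(x,t)|\le C(n,j)\,(M+Ad^{-j}).$$

Thus the solution need not exist outside $B_1$. At time zero, only the quantity being estimated has to be bounded, instead of $2n+2$ or $2n+s+1$ derivatives. Of the $s$ terms in the growth hypothesis of (b), only the gradient term is needed.

The reason for the simplification is that an energy estimate involves $|\Delta u|^2$, whose bound $k_0/t$ is not integrable in time. The bound $\sqrt{k_0/t}$ for $|\Delta u|$ is integrable. We therefore use an identity that is linear in the solution, obtained by testing against the heat kernel times a cut-off function.

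Cutting off and integrating against a fundamental solution is a classical way to prove interior estimates, and I claim no novelty for that device. See [2, §2.3.3] for the heat equation, [6, §3] for a fourth-order equation, and [5] for the biharmonic heat kernel in geometric flows. The contribution here is to show that this device, with a cut-off in space only, replaces the whole argument of [7].

Beyond calculus, we use two facts: the Fourier transform maps Schwartz functions to Schwartz functions, and the Fourier inversion formula holds for them [8, Chapter I]. We use no existence, uniqueness or regularity theorem, and no exponential bound for the kernel.

## 2. The inequality

The function $e^{-|\xi|^4}$ is a real, even Schwartz function. Hence
$$F(z)=(2\pi)^{-n}\int_{\mathbb R^n}e^{iz\cdot\xi-|\xi|^4}\,d\xi$$
is a real Schwartz function, and $\int F=1$ by Fourier inversion. For $t>0$ define the biharmonic heat kernel
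$$K(y,t)=t^{-n/4}F(t^{-1/4}y)=(2\pi)^{-n}\int_{\mathbb R^n}e^{iy\cdot\xi-t|\xi|^4}\,d\xi .$$
Differentiation under the integral sign gives $\partial_tK=-\Delta^2K$. For every multi-index $\beta$ and all $t>0$ we have, with $z=t^{-1/4}y$,
$$|y|^{n+|\beta|}\,|\partial^\beta K(y,t)|=|z|^{n+|\beta|}\,|\partial^\beta F(z)|\le C(n,\beta). \tag{1}$$

**Lemma 3.** *Let $t>0$, let $w$ be a solution on $B_r(x)\times[0,t]$, and let $\alpha$ be a multi-index. Then, with $C=C(n,\alpha)$,*
$$|\partial^\alpha w(x,t)|\le C\sup_{B_r(x)}|\partial^\alpha w_0|+\frac{C}{r^{n+4+|\alpha|}}\int_0^t\!\int_{B_r(x)}|w|\,dy\,d\tau . \tag{2}$$
*In particular, if $|w(y,\tau)|\le A\tau^{-a}$ on $B_r(x)\times(0,t]$ with $a<1$, then, with $C=C(n,\alpha,a)$,*
$$|\partial^\alpha w(x,t)|\le C\sup_{B_r(x)}|\partial^\alpha w_0|+\frac{CA\,t^{1-a}}{r^{4+|\alpha|}} . \tag{3}$$

*Proof.* Replacing $w(y,\tau)$ by $w(x+ry,r^4\tau)$ and $t$ by $t/r^4$, we may assume that $x=0$ and $r=1$.

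Fix $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}$, and put
$$R=(\partial_t+\Delta^2)(\eta K)=\Delta^2(\eta K)-\eta\,\Delta^2K .$$
This function vanishes for $|y|<1/2$ and for $y\notin\operatorname{supp}\eta$. For $|y|\ge1/2$, each spatial derivative of $K$ is bounded uniformly in time, by (1). The Leibniz rule therefore gives
$$|\partial^\alpha R|\le C(n,\alpha)\quad\text{on }\mathbb R^n\times(0,\infty).$$

Let $g=\partial^\alpha w$, which is a solution. For $0\le\tau<t$ set
$$I(\tau)=\int_{B_1}g(y,\tau)\,\eta(y)K(y,t-\tau)\,dy .$$
Differentiate, use $\partial_\tau g=-\Delta^2g$, and integrate by parts. There are no boundary terms, since $\eta$ has compact support in $B_1$. We get
$$I'(\tau)=-\int_{B_1}g(y,\tau)\,R(y,t-\tau)\,dy=(-1)^{|\alpha|+1}\int_{B_1}w(y,\tau)\,\partial^\alpha R(y,t-\tau)\,dy .$$
Hence
$$|I'(\tau)|\le C\int_{B_1}|w(y,\tau)|\,dy . \tag{4}$$

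The function $\eta g$, extended by zero, is bounded and continuous on $\mathbb R^n\times[0,t]$. The substitution $y=(t-\tau)^{1/4}z$ gives
$$I(\tau)=\int_{\mathbb R^n}F(z)\,(\eta g)\big((t-\tau)^{1/4}z,\ \tau\big)\,dz .$$
So $|I(0)|\le\|F\|_{L^1}\sup_{B_1}|\partial^\alpha w_0|$. By dominated convergence and $\int F=1$, we also have $I(\tau)\to g(0,t)$ as $\tau\uparrow t$. Integrating (4) over $(0,t)$ now proves (2).

Finally, (3) follows from (2), because $|B_r(x)|=|B_1|r^n$ and $\int_0^t\tau^{-a}d\tau=t^{1-a}/(1-a)$. ∎

## 3. Proofs of the theorems

*Proof of Theorem 2.* The case $t=0$ is part of the hypothesis, so let $0<t\le d^4$. Since $B_d(x)\subset B_1$, we may use (3) with $r=d$.

(i) Take $w=\Delta u$, $\alpha=0$ and $a=1/2$. Then
$$|\Delta u(x,t)|\le CM+CA\,t^{1/2}d^{-4}\le CM+CAd^{-2}.$$

(ii) Each component of $\nabla^ju$ has the form $\partial^\alpha w$, with $w=\partial_iu$ and $|\alpha|=j-1$. Taking $a=1/4$ gives
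$$|\partial^\alpha w(x,t)|\le CM+CA\,t^{3/4}d^{-3-j}\le CM+CAd^{-j}.$$
Summing over the components finishes the proof. ∎

*Proof of Theorem 1.* In (a) and (b) we choose $N\ge1$. Then $Nt\le d^4$ implies $t\le d^4$, so Theorem 2 applies.

(a) Since $|\Delta u_0|^2\le n|\nabla^2u_0|^2$, the hypotheses of Theorem 2(i) hold with $A=\sqrt{k_0}$ and $M=\sqrt{nk_1}$. As $d\le1$, the claim follows with
$$N=1+C(n)^2\big(\sqrt{nk_1}+\sqrt{k_0}\big)^2 .$$

(b) The term $j=1$ of the growth hypothesis gives $|\nabla u|\le k_0^{1/s}t^{-1/4}$. So the hypotheses of Theorem 2(ii) hold for $1\le j\le s$, with $A=k_0^{1/s}$ and $M=\sqrt{k_1}$. As $d\le1$, we get $|\nabla^ju(x,t)|\le C(n,j)(M+A)d^{-j}$. Raising this to the power $s/j$ and summing over $j$ gives the claim with
$$N=1+\sum_{j=1}^s\Big(C(n,j)\big(\sqrt{k_1}+k_0^{1/s}\big)\Big)^{s/j}.$$

(c) The solution $w=\Delta(u-v)$ satisfies $w_0=0$ and $|w|\le\sqrt{2k_0}\,t^{-1/2}$. By (3), for all $x\in\mathbb R^n$, $t\in(0,T]$ and $r>0$,
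$$|w(x,t)|\le C(n)\sqrt{k_0t}\;r^{-4}.$$
Letting $r\to\infty$ gives $w\equiv0$. Hence $\partial_t(u-v)=-\Delta w=0$, and $u\equiv v$ because $u_0=v_0$. ∎

## 4. A complement: any power rate suffices

This section is not needed for the proofs above. It shows that a local estimate like (a) holds when the scale-invariant rate $t^{-1/2}$ is replaced by any larger power, integrable or not.

**Proposition 4.** *Let $b>1/2$ and let $u$ be a solution on $\mathbb R^n\times[0,T]$. Suppose that $|\Delta u|\le At^{-b}$ on $B_1\times(0,T]$ and $|\Delta u_0|\le M$ on $B_1$. Then*
$$|\Delta u|\le C(n,b)\,(A+M)\,d^{-4b}\quad\text{on }B_1\times[0,T].$$

*Proof.* We use the standard device of absorbing a weighted supremum. Put $w=\Delta u$, $\theta=1/(2b)\in(0,1)$ and
$$S=\sup_{B_1\times[0,T]}d^{4b}|w|.$$
This is finite because $w$ is continuous on $\overline{B_1}\times[0,T]$.

Fix $(x,t)\in B_1\times[0,T]$. If $t=0$ or $t\ge d^4$, the hypotheses give $d^{4b}|w(x,t)|\le A+M$. Suppose that $0<t<d^4$. For $y\in B_{d/2}(x)$ we have $1-|y|\ge d/2$. Hence, for $0<\tau\le t$,
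$$|w(y,\tau)|\le\big(S(d/2)^{-4b}\big)^{1-\theta}\big(A\tau^{-b}\big)^{\theta}=S^{1-\theta}A^\theta\,(d/2)^{2-4b}\,\tau^{-1/2}.$$
Apply (3) with $r=d/2$, $\alpha=0$ and $a=1/2$. Since $t^{1/2}\le d^2$ and $d\le1$, we obtain
$$d^{4b}|w(x,t)|\le CM+CS^{1-\theta}A^\theta .$$
Taking the supremum over $(x,t)$ and using Young's inequality gives $S\le \frac12S+C(A+M)$. The claim follows. ∎

## References

[1] K. Abe, *On estimates for the Stokes flow in a space of bounded functions*, arXiv:1406.5274.

[2] L. C. Evans, *Partial Differential Equations*, 2nd ed., American Mathematical Society, 2010.

[3] M.-H. Giga, Y. Giga and J. Saal, *Nonlinear Partial Differential Equations: Asymptotic Behavior of Solutions and Self-Similar Solutions*, Birkhäuser, 2010, §4.4.2.

[4] F. He, *On the biharmonic heat equation on complete Riemannian manifolds*, arXiv:2203.14734.

[5] H. Koch and T. Lamm, *Geometric flows with rough initial data*, Asian J. Math. 16 (2012), 209–235; arXiv:0902.1488.

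[6] W. S. Ożański, *A sufficient integral condition for local regularity of solutions to the surface growth model*, arXiv:1803.08913.

[7] M. Simon and G. Wheeler, *Some local estimates and a uniqueness result for the entire biharmonic heat equation*, Adv. Calc. Var. 9 (2016), 77–99; arXiv:1405.6813.

[8] E. M. Stein and G. Weiss, *Introduction to Fourier Analysis on Euclidean Spaces*, Princeton University Press, 1971.
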